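# Page Curves for Entanglement Negativity and Exact Entanglement Cost at Finite Temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

**We determine the entanglement negativity of an arbitrary superposition of fixed-area random tensor networks on a given graph. Up to logarithmic terms it is the maximum, over area sectors, of the log-probability plus half the mutual information. To the same accuracy it equals the exact entanglement cost under PPT operations. The proof covers every phase and uses no analytic continuation. For a random-state model of geometric evaporation we then obtain all the negativity Page curves in closed form. They differ at leading order from the random matrix curves, which we show describe the smoothed negativity instead.**

## 1 Introduction

Islands and replica wormholes account for the Page curve of the entropy of Hawking radiation [1]. That entropy does not describe how different parts of the radiation are entangled with one another, since their joint state is mixed. The entanglement negativity is the standard computable measure for this purpose. Its Page curve for Haar random states was found in [2]. Basak, Basu, Malvimat, Parihar and Sengupta [3] evaluated a conjectured holographic formula in the geometric evaporation model of [4] and obtained curves of the same shape.

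Haar random states have essentially flat spectra, and this case is well understood. In random tensor networks with maximally entangled links the negativity is half the mutual information [5, 6]. Link spectra of bounded variation were treated in [7]. A black hole at finite temperature is harder, because its spectrum spreads over an exponentially large range. Replica and resolvent calculations are available for special ensembles or parts of the phase diagram [8–11]. They reveal new phases and an onset of negativity before the Page time [9]. For general holographic states, Dong, Kudler-Flam and Rath [12] derived a prescription from the modified cosmic brane proposal [13].

The operational meaning of these curves is a separate issue. Ouyang and Kudler-Flam [14] showed that for Haar random states the negativity equals the exact PPT entanglement cost at leading order, subject to a spectral hypothesis in the saturation phase. They left open whether this persists for general holographic states and for high-energy many-body states.

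In this article we settle both issues within random tensor models, with the following results.

1. For any graph and any joint distribution of bond dimensions, the negativity and the exact PPT cost obey one variational formula, with explicit error bounds (Theorem 1). This proves the prescription of [12] in these models, with any number of competing surfaces, and answers the question of [14] for them.
2. For the Cardy density of states relevant to [3], we solve the variational problem for all subsystem sizes, canonically and microcanonically (Theorem 2). In the canonical case the answer corrects the curves of [3] and the saturation formula of [9] at leading order.
3. The curve of [2] is the leading term of the *smoothed* negativity (Theorem 3).

Section 2 collects earlier results. Section 3 proves the general formula, section 4 derives the Page curves, and section 5 discusses their scope. Appendix A proves two estimates for networks with a single sector.

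## 2 Review of Earlier Results

For a state $\rho$ on $\mathcal H_A\otimes\mathcal H_B$, the superscript $T$ denotes the partial transpose on $B$. The negativity is $\mathcal E=\log\|\rho^T\|_1$. An operator $\omega$ is PPT if $\omega\ge0$ and $\omega^T\ge0$. We write $[t]_+=\max(t,0)$.

### 2.1 Negativity through Geometric Evaporation

In [4] a fraction $\alpha$ of the circle of a pure-state BTZ black hole is reduced to a JT black hole. The remainder is the bath, and evaporation corresponds to lowering $\alpha$. At unit AdS radius the total thermal entropy is $\mathcal S=2\pi^2c/3\beta$.

Let $R_1,R_2$ occupy fractions $f_1,f_2$ of the circle, and let their complement $C$ occupy $f_3=1-f_1-f_2$. In the notation of [3], $f_i=\ell_i/\pi$ for $i=1,2$. At high temperature and up to cutoff terms, the result of [3] for single and adjacent intervals is

$$
\mathcal E_{\rm conj}=\tfrac32\,\mathcal S\,h_0,\qquad h_0=\Big[\min\Big(f_1,\,f_2,\,\frac{f_1+f_2-f_3}{2}\Big)\Big]_+ . \tag{2.1}
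$$

The Haar random curve of [2] is $\mathcal S h_0$.

### 2.2 Negativity for Non-Flat Spectra

For canonical random states, analytic continuation in the replica number gave [9]

$$
\mathcal E=\tfrac12\big[S^{(1/2)}(R_1\cup R_2)-S^{(2)}(C)\big] \tag{2.2}
$$

in the saturation phase, where $S^{(\nu)}$ denotes a thermal Rényi entropy.

The prescription of [12] instead inserts conical defects of angle $3\pi$ on the extremal surfaces of $A$ and $B$, and of angle $\pi$ on that of $AB$. In terms of the probability $p$ of the areas, this amounts to maximizing $\log p+(\mathcal A_A+\mathcal A_B-\mathcal A_{AB})/8G_N$. The form of our variational formula is due to that work.

### 2.3 Exact Entanglement Cost

Let $E_{\rm ppt}(\rho)$ be the logarithm of the smallest Schmidt rank of a maximally entangled state from which a completely PPT-preserving channel prepares $\rho$ without error. For any operator $M$ between bipartite spaces, define

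$$
\|M\|_\kappa=\inf\Big\{\tfrac12\big(\operatorname{Tr}\omega+\operatorname{Tr}\omega'\big)\;:\;\omega,\omega'\text{ PPT},\ \begin{pmatrix}\omega&M\\M^\dagger&\omega'\end{pmatrix}\ge0\Big\}. \tag{2.3}
$$

This is a complex norm. Dropping the conditions on the partial transposes gives the trace norm, so $\|M\|_1\le\|M\|_\kappa$. Rescaling $(\omega,\omega')\to(t\omega,\omega'/t)$ shows that the arithmetic mean may be replaced by the geometric mean.

For Hermitian $M$, (2.3) is the least trace of a PPT operator $\omega\ge\pm M$. Thus $\log\|\rho^T\|_\kappa$ is the $\kappa$-entanglement of Wang and Wilde. We use the known bounds [15, 16]

$$
\mathcal E(\rho)\le E_{\rm ppt}(\rho)\le\log\big(\|\rho^T\|_\kappa+2\big). \tag{2.4}
$$

The many-copy zero-error cost per copy lies between $\mathcal E$ and $E_{\rm ppt}$, so our results determine it as well.

## 3 Entanglement Negativity for Superposed Tensor Networks

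### 3.1 The Model and the Main Result

Take a finite graph with a set $V$ of $n\ge1$ bulk vertices and three terminal vertices $A,B,C$. Each end of an edge $e$ carries a finite direct sum $\bigoplus_\lambda\mathbb C^{d_e(\lambda)}$. The Hilbert space of a vertex is the tensor product over its edge ends.

A *sector* $x=(x_e)$ chooses one label on each edge. It models a fixed-area state [17], with areas $w_e(x)=\log d_e(x_e)$ in units of $4G_N$. For any probability distribution $p$ on sectors, set

$$
|\phi\rangle=\sum_x\sqrt{p(x)}\,\bigotimes_e|\Phi_{e,x_e}\rangle,\qquad
|\psi\rangle=\Big(\bigotimes_{v\in V}\langle G_v|\Big)|\phi\rangle . \tag{3.1}
$$

Here $\Phi_{e,\lambda}$ is the normalized maximally entangled state of the block $\lambda$, and the $G_v$ are independent standard complex Gaussian vectors [18, 7]. Put $\varrho=\operatorname{Tr}_C|\psi\rangle\langle\psi|$, so that $\mathbb E\operatorname{Tr}\varrho=1$. The physical state is $\rho=\varrho/\operatorname{Tr}\varrho$.

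For a set $X$ of vertices, let $|\partial X|_x$ be the total weight of the edges leaving it. Let $\gamma_A(x)$ be the minimum of $|\partial X|_x$ over sets whose only terminal is $A$, and define $\gamma_B,\gamma_C$ likewise. Then define

$$
I_x=\gamma_A(x)+\gamma_B(x)-\gamma_C(x)\ge0,\qquad
\mathcal F=\max_x\Big[\log p(x)+\tfrac12I_x\Big]. \tag{3.2}
$$

Let $K$ be the number of sectors with $p(x)>0$, and let $D=\dim(\mathcal H_A\otimes\mathcal H_B)$.

**Theorem 1.** *For every graph, all dimensions and every $p$,*

$$
4^{-n}e^{\mathcal F}\le\mathbb E\|\varrho^T\|_1\le3^nK^2e^{\mathcal F},\qquad
\mathbb E\|\varrho^T\|_\kappa\le4\,(5+2\log D)^nK^2e^{\mathcal F}. \tag{3.3}
$$

*There is an absolute constant $c_0$ such that, for $0<\delta<1$, with probability at least $1-\delta$,*

$$
\mathcal F-\Delta\le\mathcal E(\rho)\le E_{\rm ppt}(\rho)\le\mathcal F+2\log K+n\log(5+2\log D)+\Delta, \tag{3.4}
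$$

*where $\Delta=c_0\,n\log(2n/\delta)$.*

In the semiclassical regime the graph is fixed, $\log D=O(1/G_N)$ and $K$ is polynomial in $1/G_N$. Then $\mathcal E$ and $E_{\rm ppt}$ both equal $\mathcal F+O(\log(1/G_N))$.

The case $n=K=1$ includes Haar random states. It gives $E_{\rm ppt}-\mathcal E\le\log\log D+O(1)$ unconditionally, whereas [14] obtains an $O(1)$ gap under a hypothesis.

### 3.2 Networks with a Single Sector

We call a network with one sector *flat*, and normalize it as in (3.1). The next two lemmas are proved in appendix A. In both, $m\ge0$ is the number of bulk vertices and $k\ge1$ is an integer.

**Lemma 1.** *For a flat network with terminals $A,B,C$,*

$$
\mathbb E\operatorname{Tr}(\varrho^T)^{2k}\le\big((2k)!\big)^m\,e^{-(k-1)(\gamma_A+\gamma_B)-k\gamma_C}. \tag{3.5}
$$

*If $2k\ge\log\dim(\mathcal H_A\otimes\mathcal H_B)$, there is also a random PPT operator $\omega\ge\varrho$ with $\mathbb E\operatorname{Tr}\omega\le4(2k)^me^{I/2}$.*

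**Lemma 2.** *View a flat network with terminals $1,2,3,4$ as an operator $M:\mathcal H_3\otimes\mathcal H_4\to\mathcal H_1\otimes\mathcal H_2$, and suppose both spaces have dimension at most $e^{2k}$. Let $\gamma_i$ be the minimal cut isolating terminal $i$, let $\Gamma=\sum_i\gamma_i$, and let $\gamma_{12}$ be the minimal cut between $\{1,2\}$ and $\{3,4\}$. Then*

$$
2^{-m/2}e^{\gamma_{12}/2}\le\mathbb E\|M\|_1\le e^{\Gamma/4},\qquad
\mathbb E\|M\|_\kappa\le4(2k)^{m/2}e^{\Gamma/4}. \tag{3.6}
$$

We also use two standard cut inequalities, each of which holds edge by edge:

$$
|\partial(X\cap Y)|+|\partial(X\cup Y)|\le|\partial X|+|\partial Y|, \tag{3.7}
$$

$$
|\partial(X\setminus Y)|+|\partial(Y\setminus X)|\le|\partial X|+|\partial Y|. \tag{3.8}
$$

### 3.3 Decoupling and the Doubled Network

We first make the tensors in the ket independent of those in the bra, by standard Gaussian decoupling [19]. Let $q$ be a sesquilinear map into a complex normed space, and let $G,G'$ be independent standard Gaussian vectors. Then

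$$
\max\Big(\|\mathbb Eq(G,G)\|,\ \tfrac12\mathbb E\|q(G,G')\|\Big)\le\mathbb E\|q(G,G)\|\le\|\mathbb Eq(G,G)\|+2\,\mathbb E\|q(G,G')\|. \tag{3.9}
$$

To see this, put $Z=q(G,G)-q(G',G')$. The rotation to $(G\pm G')/\sqrt2$ shows that $Z$ has the law of $q(G,G')+q(G',G)$. Jensen's inequality gives

$$
\mathbb E\|q(G,G)-\mathbb Eq(G,G)\|\le\mathbb E\|Z\|\le2\,\mathbb E\|q(G,G')\|,
$$

which is the upper bound. Replacing $G'$ by $iG'$ shows that $q(G,G')-q(G',G)$ has the same mean norm as $Z$. Hence $\mathbb E\|q(G,G')\|\le\mathbb E\|Z\|\le2\,\mathbb E\|q(G,G)\|$. The remaining inequality is Jensen's.

Applying (3.9) at one vertex after another, we find for either of our norms

$$
\max_{U\subset V}2^{-|U|}\,\mathbb E\|Q_U\|\le\mathbb E\|\varrho^T\|\le\sum_{U\subset V}2^{|U|}\,\mathbb E\|Q_U\|, \tag{3.10}
$$

$$
Q_U=\Big[\operatorname{Tr}_{C,\,V\setminus U}\Big(\bigotimes_{v\in U}\langle G_v|\Big)|\phi\rangle\langle\phi|\Big(\bigotimes_{v\in U}|G'_v\rangle\Big)\Big]^T .
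$$

A related expansion into centred and averaged vertices is used for the reflected entropy in [20].

Now expand $Q_U=\sum_{x,y}\sqrt{p(x)p(y)}\,Q_U(x,y)$, and put $W=U\cup\{A,B\}$. All vertices outside $W$ are traced. A term therefore vanishes unless $x$ and $y$ agree on every edge with an end outside $W$.

In a surviving term, an edge with both ends outside $W$ contributes $1$. An edge of $\partial W$ contributes $\delta_{ij}/d_e$, which is $d_e^{-1/2}$ times a normalized link between ket and bra. Therefore

$$
Q_U(x,y)=e^{-|\partial W|_x/2}\,M,\qquad|\partial W|_x=|\partial W|_y, \tag{3.11}
$$

where $M$ is a flat network on a doubled graph. This graph has a copy of $W$ with weights $w(x)$ and a primed copy with weights $w(y)$. Each edge of $\partial W$ joins the two copies of its endpoint in $W$.

The doubled graph has $2|U|$ independent tensors. Because of the partial transpose, its terminals are ordered as $(1,2,3,4)=(A,B',A',B)$. It is the network counterpart of the doubled state of [12].

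### 3.4 The Upper Bound

Choose minimizing sets $X_A,X_B$ for $\gamma_A(x),\gamma_B(x)$. By (3.8) they may be taken disjoint. Apply (3.7) to the pair $(X_A,W)$ and then to $(X_B,W\cup X_A)$. Adding the results gives

$$
\begin{aligned}
|\partial(X_A\cap W)|_x+|\partial(X_B\cap W)|_x&\le\gamma_A(x)+\gamma_B(x)+|\partial W|_x-|\partial(W\cup X_A\cup X_B)|_x\\
&\le I_x+|\partial W|_x .
\end{aligned} \tag{3.12}
$$

The last step holds because $W\cup X_A\cup X_B$ contains $A$ and $B$ but not $C$.

A subset of the unprimed copy of $W$ has the same boundary weight in the doubled graph as in the original one. Thus (3.12) bounds $\gamma_1+\gamma_4$. The same argument in the sector $y$ bounds $\gamma_2+\gamma_3$, so

$$
\Gamma\le I_x+I_y+2|\partial W|_x .
$$

Take $k=\max(1,\lceil\frac12\log D\rceil)$. When Lemma 2 is inserted into (3.11), the dependence on $\partial W$ cancels:

$$
\mathbb E\|Q_U(x,y)\|_1\le e^{(I_x+I_y)/4},\qquad
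\mathbb E\|Q_U(x,y)\|_\kappa\le4(2k)^{|U|}e^{(I_x+I_y)/4}. \tag{3.13}
$$

Interference between two sectors is thus controlled by the geometric mean of their separate contributions.

We have $\sum_x\sqrt{p(x)}\,e^{I_x/4}\le Ke^{\mathcal F/2}$. The sums over $U$ in (3.10) give $3^n$ and $(1+4k)^n\le(5+2\log D)^n$ respectively. This proves both upper bounds in (3.3).

### 3.5 The Lower Bound

Let $x$ attain $\mathcal F$. Choose $W$ containing $A,B$ but not $C$, with $|\partial W|_x=\gamma_C(x)$, and let $U=W\cap V$. We perform two operations on $Q_U$, neither of which increases its mean trace norm.

First we compress its rows and columns to the blocks labelled by $x$ on the edges at $A$ and $B$. Then, for each $v\in U$, we average over all blocks of $G_v$ and $G'_v$ except those labelled by $x$. Any term containing another block is linear or antilinear in that block, and averages to zero.

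In every remaining term, both sectors agree with $x$ on all edges meeting $W$ and agree with each other elsewhere. Each such term is a non-negative multiple of $Q_U(x,x)$, and the coefficients add up to at least $p(x)$. Lemma 2 then gives

$$
\mathbb E\|Q_U\|_1\ge p(x)\,e^{-\gamma_C(x)/2}\,2^{-|U|}e^{\gamma_{12}/2}. \tag{3.14}
$$

It remains to bound $\gamma_{12}$. A set separating $\{A,B'\}$ from $\{A',B\}$ consists of a set $X\subset W$ and the primed copy of a set $Y\subset W$, with $A\in X\setminus Y$ and $B\in Y\setminus X$.

An edge of $\partial W$ is cut exactly when its endpoint lies in $X\setminus Y$ or in $Y\setminus X$. To the edges inside $W$ we apply (3.8). The total weight of the cut is therefore at least

$$
|\partial(X\setminus Y)|_x+|\partial(Y\setminus X)|_x\ge\gamma_A(x)+\gamma_B(x).
$$

Together with (3.10) and (3.14), this yields $\mathbb E\|\varrho^T\|_1\ge4^{-n}p(x)e^{I_x/2}$ and completes (3.3).

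### 3.6 Typical States

We use the Carbery–Wright inequality [21, Theorem 8]. If $P$ is a polynomial of degree at most $d$ in real Gaussian variables, with values in a Banach space, then

$$
\Pr\big(\|P\|\le t\,\mathbb E\|P\|\big)\le c_1\,d\,t^{1/d}, \tag{3.15}
$$

with $c_1$ an absolute constant.

Both $\varrho^T$ and $\operatorname{Tr}\varrho$ have degree $2n$. We bound $\|\varrho^T\|_1$ and $\operatorname{Tr}\varrho$ from below by (3.15), with $t=(\delta/8c_1n)^{2n}$. We bound $\|\varrho^T\|_\kappa$ and $\operatorname{Tr}\varrho$ from above by $4/\delta$ times their means, using Markov's inequality. Each of these four bounds fails with probability at most $\delta/4$. Taking ratios and using (2.4), with $\|\rho^T\|_\kappa\ge1$, gives (3.4). ∎

## 4 Page Curves at Finite Temperature

We model the pure BTZ state by a single random tensor joined to $A=R_1$, $B=R_2$ and $C$. This is the usual Gaussian ansatz for a chaotic pure state [9–11], with the energy coarse grained into windows of width $1/\beta$. It is the only physical assumption in this section.

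The label on edge $i$ is the integer $m_i=\beta E_i$, with $0\le m_i\le3\mathcal S$. The Cardy formula gives the dimensions

$$
d_i(m_i)=\big\lceil\exp\sqrt{2f_i\mathcal S\,m_i}\,\big\rceil .
$$

The canonical and microcanonical ensembles are

$$
p_{\rm can}\propto\prod_id_i(m_i)\,e^{-m_i},\qquad
p_{\rm mc}\propto\delta_{m_1+m_2+m_3,\lfloor\mathcal S/2\rfloor}\prod_id_i(m_i). \tag{4.1}
$$

We fix the fractions, with $0<f_1\le f_2$, and let $\mathcal S\to\infty$. If $f_3=0$, the third edge is omitted.

**Theorem 2.** *Let $\chi=2f_1-f_2+f_3$ and*

$$
h=\begin{cases}
\frac32f_1,&\chi\le0,\\[2pt]
\frac12\,(3f_1-\chi^2),&0\le\chi\le\frac12,\\[2pt]
\frac58-f_3,&\chi\ge\frac12 .
\end{cases} \tag{4.2}
$$

*With probability at least $1-1/\mathcal S$,*

$$
\mathcal E_{\rm can}=\mathcal S\,[h]_++O(\log\mathcal S),\qquad
\mathcal E_{\rm mc}=\mathcal S\Big(\sqrt{1+2[h]_+}-1\Big)+O(\log\mathcal S). \tag{4.3}
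$$

*The same formulas hold for $E_{\rm ppt}$.*

*Proof.* Here $n=1$, $K=O(\mathcal S^3)$ and $\log D=O(\mathcal S)$. By Theorem 1 it suffices to compute $\mathcal F$.

Write $m_i=\frac12f_i\mathcal Sy_i^2$, so that $y_i$ is the local temperature in units of $1/\beta$. Then $w_i=\mathcal Sf_iy_i+O(1)$. Each normalization in (4.1) equals its largest term up to a polynomial factor. Hence $\log p=\mathcal SP(y)+O(\log\mathcal S)$, with

$$
P_{\rm can}=-\tfrac12\sum_if_i(y_i-1)^2,\qquad P_{\rm mc}=\sum_if_iy_i-1 . \tag{4.4}
$$

In the microcanonical case $y$ obeys $\sum_if_iy_i^2=1$, up to $O(1/\mathcal S)$. Both functions have maximum zero, at $y_i=1$.

For one vertex,

$$
\tfrac12I=\big[\min\big(w_1,w_2,\tfrac12(w_1+w_2-w_3)\big)\big]_+ .
$$

The minimum equals $\min_{u\in\mathcal T}\sum_iu_iw_i$, where $\mathcal T$ is the triangle with vertices $(1,0,0)$, $(0,1,0)$ and $(\frac12,\frac12,-\frac12)$. We must therefore find the positive part of

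$$
\Lambda=\max_y\Big[P(y)+\min_{u\in\mathcal T}\sum_iu_if_iy_i\Big]. \tag{4.5}
$$

Let $u^*$ minimize $N(u)=\sum_if_i(1+u_i)^2$ on $\mathcal T$, with minimum $N^*$. Setting $u=u^*$ in (4.5) gives an upper bound. Completing the square in the canonical case, and using Cauchy–Schwarz in the microcanonical case, we get

$$
\Lambda_{\rm can}\le\tfrac12(N^*-1),\qquad\Lambda_{\rm mc}\le\sqrt{N^*}-1 . \tag{4.6}
$$

The maximizers are $y_i=1+u_i^*$ and $y_i=(1+u_i^*)/\sqrt{N^*}$ respectively.

Optimality of $u^*$ means that $\sum_if_i(1+u_i^*)(u_i-u_i^*)\ge0$ for all $u\in\mathcal T$. At both maximizers the inner minimum in (4.5) is therefore attained at $u^*$, and (4.6) holds with equality. These points have $y_i\ge\frac14$ and $m_i\le2\mathcal S$. Since $\partial w_i/\partial m_i=1/y_i$, rounding to allowed integers changes the exponent by $O(1)$.

Finally, $\mathcal T$ is the set with $u_1+u_2=1$ and $0\le-u_3\le\min(u_1,u_2)$. Lowering $u_3$ lowers $N$, and since $f_1\le f_2$ we may take $u_1\ge u_2$. Thus $u^*=(1-v,v,-v)$ for some $0\le v\le\frac12$. On this segment

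$$
N=1+3f_1-2\chi v+v^2 .
$$

Minimizing over $v$ gives $N^*=1+2h$, which proves (4.3). ∎

Both ensembles have the same phase boundaries, so below we only need to describe $h$.

### 4.1 Single Interval in Bath

For an interval of fraction $f$ and its complement, $f_3=0$ and

$$
h=\begin{cases}
\frac32f,&f\le\frac13,\\[2pt]
\frac12\big[9f(1-f)-1\big],&\frac13\le f\le\frac23,\\[2pt]
\frac32(1-f),&f\ge\frac23 .
\end{cases} \tag{4.7}
$$

The cusp of height $\frac34$ in (2.1) becomes a parabola of height $\frac58$. Here the negativity is the Rényi entropy of order half, and the parabola is the diagonal phase predicted for such entropies in [13].

### 4.2 Adjacent Intervals in Bath

Let $R_1\cup R_2$ be the whole bath. Put $r=1-\alpha$ and $\theta=\ell_1/(\ell_1+\ell_2)\le\frac12$. Then $f_1=\theta r$ and $\chi=1-(2-3\theta)r$.

**(a) Fixed $\theta$ and varying $\alpha$.** The two ratios considered in [3] give

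$$
\theta=\tfrac12:\quad h=r-\tfrac38,\qquad\qquad
\theta=\tfrac13:\quad h=\begin{cases}r-\frac38,&r\le\frac12,\\[2pt]\frac12(1-\alpha-\alpha^2),&r\ge\frac12 .\end{cases} \tag{4.8}
$$

For every $\theta$, the function $h$ increases with $r$. Solving $h=0$ shows that the negativity becomes extensive at

$$
r_b=\begin{cases}
\dfrac38,&\frac29\le\theta\le\frac12,\\[8pt]
\dfrac{4}{\big(\sqrt{3\theta}+\sqrt{8-9\theta}\,\big)^2},&0<\theta\le\frac29 .
\end{cases} \tag{4.9}
$$

This always precedes the Page time $r=\frac12$, at which (2.1) places the onset.

The early onset has a simple origin. In the canonical saturation phase $\chi\ge\frac12$, the dominant sector has $y=(\frac32,\frac32,\frac12)$, with hot radiation and a cold black hole. Its probability is $e^{-\mathcal S/8}$. It passes its own Page time at $r=\frac14$, after which $\frac12I=\mathcal S(r-\frac14)$. This gain outweighs the small probability once $r>\frac38$.

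Thermal Rényi entropies obey $S^{(\nu)}=\frac12(1+1/\nu)S$. The canonical saturation value is therefore

$$
\mathcal S\big(\tfrac58-f_3\big)=\tfrac12\big[S^{(2/3)}(R_1\cup R_2)-S^{(2)}(C)\big]. \tag{4.10}
$$

The index $\frac23$ agrees with the $3\pi$ defects of [12]. Formula (2.2) has the index $\frac12$ and would give $r_b=\frac13$, which Theorem 2 excludes. The two expressions coincide when the radiation has a flat spectrum, which is the case for which [9] computed the exact resolvent numerically.

**(b) Fixed $\alpha$ and varying $\theta$.** Here $\chi=\frac12(1+\alpha-3|f_1-f_2|)$. For $\alpha<\frac58$ there is a plateau $h=\frac58-\alpha$ on the range $|f_1-f_2|\le\alpha/3$. The Haar plateau exists only for $\alpha<\frac12$ and is three times as wide. Parabolic arcs join our plateau to the linear flanks, with continuous slope. Outside the region where both vanish, the canonical curve agrees identically with (2.1) only on the flanks $\chi\le0$.

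### 4.3 Disjoint Intervals and Intervals involving the Black Hole

Theorem 2 covers the other non-extremal configurations of [3] without further work. For disjoint intervals, the region between them is counted in $f_3$. If one party is the black hole, its fraction is $\alpha$. In this model the extensive term depends only on the sizes of the two parties, and not on their separation.

### 4.4 Recovering the Random Matrix Curve

Let $\mathcal E^\epsilon(\rho)$ be the least negativity among states $\rho'$ with $\frac12\|\rho'-\rho\|_1\le\epsilon$, and define $E^\epsilon_{\rm ppt}$ in the same way. Mori and Yoshida [22] stressed that exact and approximate entanglement costs may differ greatly at finite temperature. For PPT operations we can compute the difference.

**Theorem 3.** *Fix $0<\epsilon<1$. In both ensembles, with probability tending to one, $\mathcal E^\epsilon$ and $E^\epsilon_{\rm ppt}$ equal $\mathcal Sh_0+O(\sqrt{\mathcal S}\log\mathcal S)$.*

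*Proof.* Put $\eta=\sqrt{\mathcal S}\log\mathcal S$, and call a sector typical if $|y_i-1|\le\eta/\mathcal S$ for all $i$. The two functions in (4.4) agree on the microcanonical constraint. In either ensemble, the other sectors therefore have total probability tending to zero.

Let $\tilde\psi$ be the typical part of $\psi$, and let $\tilde\rho$ be its normalized reduced state. Then $\mathbb E\|\psi-\tilde\psi\|^2\to0$, while (3.15) keeps $\|\psi\|$ away from zero in probability. Hence $\|\tilde\rho-\rho\|_1\to0$ in probability. Theorem 1, applied to $p$ conditioned on typical sectors, gives $E_{\rm ppt}(\tilde\rho)\le\mathcal Sh_0+O(\eta)$. This is the upper bound.

For the lower bound, $\tilde\psi$ lies in a product of subspaces of dimensions $D_i=e^{\mathcal Sf_i+O(\eta)}$. Its entries are independent, with variances at most $e^{O(\eta)}/D_1D_2D_3$. By Wick's theorem, the moments of the partial transpose increase with each variance. We may thus compare with the flat one-vertex network of dimensions $D_i$. Using (3.5) with $2k\approx\log D_1D_2$ and Markov's inequality, with probability tending to one,

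$$
\|\tilde\rho^T\|_\infty\le e^{-(\gamma_A+\gamma_B+\gamma_C)/2+O(\eta)},\qquad\operatorname{rank}\tilde\rho\le e^{\gamma_C}.
$$

Every admissible $\rho'$ has fidelity $\|\sqrt{\tilde\rho}\sqrt{\rho'}\|_1\ge1-\epsilon-o(1)$. On the other hand,

$$
\big\|\sqrt{\tilde\rho}\sqrt{\rho'}\big\|_1^2\le\operatorname{rank}\tilde\rho\;\operatorname{Tr}\tilde\rho\rho'\le\operatorname{rank}\tilde\rho\;\|\tilde\rho^T\|_\infty\|\rho'^T\|_1 .
$$

Hence $\mathcal E(\rho')\ge\frac12(\gamma_A+\gamma_B-\gamma_C)-O(\eta)=\mathcal Sh_0-O(\eta)$. Since $\mathcal E\le E_{\rm ppt}$, both claims follow. ∎

## 5 Summary and discussion

We have shown that the negativity and the exact PPT cost of a superposition of fixed-area random tensor networks are both given by $\max_x[\log p(x)+\frac12I_x]$, up to logarithmic terms. The result holds at phase transitions and for degenerate minimal cuts.

For geometric evaporation this gives the Page curves (4.2) and (4.3), which are governed by exponentially rare energy fluctuations. Allowing any fixed error removes those fluctuations and restores the random matrix shape found in [3], without the factor $\frac32$. In particular, for $r_b<r<\frac12$, exact PPT preparation of the radiation needs an extensive number of Bell pairs, while approximate preparation needs a subextensive number.

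These are theorems about random tensor models. We have not derived those models from the gravitational path integral, and our error bounds grow with the number of bulk vertices. Section 4 also omits the area terms that matter away from high temperature. Theorem 1 applies to larger graphs that include them, and evaluating $\mathcal F$ there with gravitational area distributions is a natural next step.

## Appendix A: Estimates for Flat Networks

### A.1 Proof of Lemma 1

Wick's theorem gives the usual sum over permutations [18, 5],

$$
\mathbb E\operatorname{Tr}(\varrho^T)^{2k}=\sum_{g:V\to S_{2k}}\exp\Big[-\sum_{e=uv}w_e\,\mathrm d(g_u,g_v)\Big].
$$

Here $\mathrm d$ is the Cayley distance, and $(g_A,g_B,g_C)=(\tau,\tau^{-1},\mathrm{id})$ with $\tau$ a full cycle. Thus $\mathrm d(g_A,g_B)=2k-2$ and $\mathrm d(g_A,g_C)=\mathrm d(g_B,g_C)=2k-1$. The exponent in (3.5) is that of the saddle found in [5]. We show that it bounds every term.

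Put $r_A=r_B=k-1$ and $r_C=k$, so that $r_t+r_{t'}=\mathrm d(g_t,g_{t'})$ for distinct terminals. Define $\varphi_t(v)=[r_t-\mathrm d(g_v,g_t)]_+$. At most one $\varphi_t$ is non-zero at any vertex. Moreover,

$$
\sum_t|\varphi_t(u)-\varphi_t(v)|\le\mathrm d(g_u,g_v). \tag{A.1}
$$

If only one terminal contributes, this is the Lipschitz property of $\varphi_t$. Otherwise the left side is $r_t+r_{t'}-\mathrm d(g_u,g_t)-\mathrm d(g_v,g_{t'})$, and the triangle inequality applies.

Now $\varphi_t$ is the sum of the indicators of the nested sets $\{v:\mathrm d(g_v,g_t)\le j\}$, for $0\le j<r_t$. Each of these contains $t$ and no other terminal. Hence $\sum_ew_e|\varphi_t(u)-\varphi_t(v)|\ge r_t\gamma_t$. By (A.1), each of the $((2k)!)^m$ terms is at most $e^{-\sum_tr_t\gamma_t}$. This proves (3.5).

For the second statement, let $\lambda=\|\varrho^T\|_\infty$. Since $\gamma_A+\gamma_B\le2k$, the $2k$-th root of (3.5) gives

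$$
\mathbb E\lambda\le(2k)^m\,e^{1-(\gamma_A+\gamma_B+\gamma_C)/2}.
$$

Let $\Pi_A,\Pi_B$ project onto the supports of the two marginals of $\varrho$. Their ranks are at most $e^{\gamma_A}$ and $e^{\gamma_B}$, because the state factors through each cut. Adapting the shift by a multiple of the identity used in [15], set

$$
\omega=\varrho+\lambda\,\Pi_A\otimes\Pi_B .
$$

The operator $\varrho^T$ is supported on the projector $(\Pi_A\otimes\Pi_B)^T$, so $\omega^T\ge0$. Finally,

$$
\mathbb E\operatorname{Tr}\omega\le1+(2k)^me^{1+I/2}\le4(2k)^me^{I/2}.\qquad∎
$$

### A.2 Proof of Lemma 2

We have $\mathbb E\|M\|_2^2=1$. Tracing terminals $3,4$ together and using (3.5) at $k=1$ gives $\mathbb E\|M\|_4^4\le2^me^{-\gamma_{12}}$. The lower bound in (3.6) follows from Hölder's inequality,

$$
\mathbb E\|M\|_2^2\le\big(\mathbb E\|M\|_1\big)^{2/3}\big(\mathbb E\|M\|_4^4\big)^{1/3}.
$$

Next, $\operatorname{rank}M\le e^{\gamma_{12}}$ and $\gamma_{12}\le\min(\gamma_1+\gamma_2,\gamma_3+\gamma_4)\le\Gamma/2$. Thus $\mathbb E\|M\|_1\le e^{\gamma_{12}/2}\le e^{\Gamma/4}$.

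For the $\kappa$-norm, take a set $X$ that contains $1,2$ and attains $\gamma_{12}$. Cut the network along $\partial X$, and on each side attach the cut edges to a new terminal. This produces two normalized flat networks with

$$
M=e^{\gamma_{12}/2}M_LM_R^\dagger .
$$

The prefactor appears because each cut edge is now normalized twice.

In the left network, the minimal cut of the new terminal is $\gamma_{12}$, by minimality of $X$. Let $X_1$ attain $\gamma_1$ in the full network. Then $X_1\cup X$ separates $\{1,2\}$ from $\{3,4\}$, so (3.7) gives $|\partial(X_1\cap X)|\le\gamma_1$. The same holds for terminal $2$. The mutual information of the left network therefore obeys $I_L\le\gamma_1+\gamma_2-\gamma_{12}$. Similarly $I_R\le\gamma_3+\gamma_4-\gamma_{12}$.

Lemma 1 supplies PPT operators $\omega_L\ge M_LM_L^\dagger$ and $\omega_R\ge M_RM_R^\dagger$. They satisfy

$$
\begin{pmatrix}\omega_L&M_LM_R^\dagger\\M_RM_L^\dagger&\omega_R\end{pmatrix}\ge\begin{pmatrix}M_L\\M_R\end{pmatrix}\begin{pmatrix}M_L\\M_R\end{pmatrix}^{\dagger}\ge0 .
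$$

The two halves have $m$ bulk vertices in total. By (2.3) and Cauchy–Schwarz,

$$
\mathbb E\|M\|_\kappa\le e^{\gamma_{12}/2}\sqrt{\mathbb E\operatorname{Tr}\omega_L\;\mathbb E\operatorname{Tr}\omega_R}\le4(2k)^{m/2}e^{\gamma_{12}/2+(I_L+I_R)/4}\le4(2k)^{m/2}e^{\Gamma/4}.\qquad∎
$$
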